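\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CT}{\mathcal T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\TT}{\mathsf T}
\newcommand{\Ah}{\widehat A}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sym}{sym}

\title{All exact relations for three-dimensional elastic composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
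\maketitle
\tableofcontents

\begin{abstract}
An exact relation is a manifold of material tensors that no composite can leave. We find all exact relations of three-dimensional linear elasticity, without any assumption of rotational invariance. Up to a linear change of coordinates there are five families: the uniform field relations, the relations of Grabovsky and Sage, two families that come from a decoupling of the displacement components, and a nonlinear family of orthotropic tensors that appears to be new. The list already contains every relation that holds for laminates. It determines the dimension of the G-closure of any finite set of crystals at fixed volume fractions. In particular, the effective tensors of two phases fill an open subset of the $21$-dimensional space of moduli precisely when the difference of the phase tensors is invertible, and they determine the volume fraction only in Hill's case. We also give the identities that the new relation imposes on Green's functions and boundary fields. The method ties exact relations to factorizations of the acoustic determinant. It also describes all exact relations of a general elliptic system, in any dimension, through any tensor for which this determinant has no repeated factor.
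\end{abstract}

\section{Introduction}

In elasticity, as in conduction and in many coupled field problems, the static response of an inhomogeneous medium is governed by equations of the form
\begin{equation}\label{canon}
J(x)=L(x)E(x)-h(x),\qquad E=D(\nabla)u,\qquad D(\nabla)^TJ=0,
\end{equation}
where $D(\nabla)$ is a differential operator with constant coefficients and $h$ is a source. In three-dimensional elasticity $E$ is the strain, $J$ is the stress, and $L=C$ has $21$ components. A manifold $\CM$ of tensors is an \emph{exact relation} if every composite made of materials in $\CM$ has its effective tensor in $\CM$. Milton and Onofrei \cite{MO} showed that the algebra behind such relations also forces identities on Green's functions and on boundary fields, with no separation of scales.

To use these theories one must know the relations. The systematic lists \cite{GS,GMS,Gbook} assume rotational invariance, as is natural for polycrystals. Milton and Onofrei point out that many more relations might appear once this assumption is dropped. Here we drop it and obtain the complete list for three-dimensional elasticity (Theorem \ref{central}).

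An example shows what has been missed. Take transversely isotropic phases with a common axis, and suppose that the three numbers
\begin{equation}\label{TI}
c_{44},\qquad c_{66},\qquad \frac{c_{11}c_{33}-c_{13}^2}{c_{13}+c_{44}}
\end{equation}
are the same in all phases. Then every composite of these phases is transversely isotropic and has the same three numbers, whatever its three-dimensional geometry. For isotropic phases all three conditions reduce to Hill's condition of equal shear moduli \cite{Hill}.

A complete list also shows when there is no relation. For any finite set of phases, outside Hill's case, the effective tensors at given volume fractions fill an open subset of one of the listed manifolds (Theorem \ref{gclosure}). So they satisfy no further analytic identity.

The tangent space of an exact relation is closed under a family of products built from the Fourier symbol $\Gamma(\xi)$ of the Green's operator. Instead of decomposing these products under the rotation group, we let $\xi$ become complex and approach the poles of $\Gamma$. This produces tensors of rank one in the tangent space and splits it into blocks. Different blocks require different factors of the acoustic determinant. In three-dimensional elasticity that determinant is a sextic without real zeros, so one of the factors must be quadratic. The medium then admits displacements $u=A\nabla\phi$ derived from one scalar potential, as in Elliott's solutions for hexagonal crystals \cite{Elliott}, and the media we need can be classified explicitly.

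\section{A brief review of exact relations in composites}

Let $E$ and $J$ take values in a Euclidean space $\CT$. We assume that the entries of $D(\xi)$, $\xi\in\RR^d$, are real homogeneous polynomials of one positive degree, that $D(\xi)$ is injective for $\xi\ne0$, and that the ranges of the $D(\xi)$ span $\CT$. Let $\CP$ be the cone of symmetric positive definite operators on $\CT$. For a reference tensor $L_0\in\CP$ put
\begin{equation}
Q(\xi)=D(\xi)^TL_0D(\xi),\qquad \Gamma(\xi)=D(\xi)Q(\xi)^{-1}D(\xi)^T.
\end{equation}
We call $Q$ the acoustic tensor. The birational map
\begin{equation}
W_n(L)=[I+(L-L_0)\Gamma(n)]^{-1}(L-L_0)
\end{equation}
is a diffeomorphism of $\CP$ onto an open set of symmetric operators. Its derivative at $L_0$ is the identity, and $W_n(L)$ has the same range as $L-L_0$. A simple laminate with normal $n$ has its effective tensor given by $W_n(L_*)=\langle W_n(L)\rangle$, where the brackets denote the volume average \cite{Mbook}.

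A smooth submanifold $\CM\subset\CP$ is a \emph{lamination exact relation} if it contains all simple laminates of any two of its members. It is an \emph{exact relation} if it contains the effective tensor of every periodic composite with phases in a compact subset of $\CM$. Let $\CA$ be the span of the differences $\Gamma(\xi)-\Gamma(\eta)$. A linear space $\Pi$ of symmetric operators is a (Jordan) \emph{multialgebra} if
\begin{equation}\label{jordan}
KGK\in\Pi\qquad\text{for all }K\in\Pi,\ G\in\CA .
\end{equation}
By polarization $KGK'+K'GK\in\Pi$ for $K,K'\in\Pi$. Fix $n$ and write $\CM(\Pi)=\{L\in\CP: W_n(L)\in\Pi\}$.

\begin{lemma}[Grabovsky \cite{G98}]\label{nec}
If $\CM$ is a lamination exact relation through $L_0$, then its tangent space $\Pi$ at $L_0$ is a multialgebra and $\CM$ is an open subset of $\CM(\Pi)$.
\end{lemma}

\begin{proof}
For every direction $m$ the set $W_m(\CM)$ is a convex manifold through $0$ with tangent space $\Pi$, hence an open subset of $\Pi$. So for small $K\in\Pi$ the tensor
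$W_mW_n^{-1}(K)=K-K[\Gamma(m)-\Gamma(n)]K+O(|K|^3)$ lies in $\Pi$.
\end{proof}

\begin{theorem}[Grabovsky, Milton and Sage \cite{GMS}]\label{suff}
Let $\CK$ be a linear space of operators with $\CK\CA\CK\subset\CK$, and let $\Pi$ consist of its symmetric elements. Then $\CM(\Pi)$ is an exact relation.
\end{theorem}

The condition on $\CK$ is also the algebraic hypothesis of \cite{MO}. For general systems \eqref{jordan} alone is not sufficient \cite{G18}.

For $s,t\in\CT$ we write $(s\otimes t)E=(t\cdot E)s$ and $s\odot t=\frac12(s\otimes t+t\otimes s)$, and $\Sym U$ is the span of the $s\odot t$ with $s,t\in U$. Every $\Sym U$ is a multialgebra. It gives the classical \emph{uniform field relation} $L-L_0\in\Sym U$, in which all phases respond alike to the fields orthogonal to $U$ \cite[Chap.~5]{Mbook}.

In three-dimensional elasticity Grabovsky and Sage \cite{GS} found three rotationally invariant relations. They are Hill's, the uniform field relation for hydrostatic strain, and the manifold of tensors that are the sum of a tensor of rank one and a fixed isotropic ``null-Lagrangian''. The last one was recently used by Grabovsky and Milton \cite{GM} to obtain a new type of weakly stable differential inclusion.

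\section{Algebraic framework}

From now on $\CT$, $\CA$ and $\Pi$ are complexified, and all products are bilinear. The conclusion of \eqref{jordan} holds for $G=\Gamma(\xi)-\Gamma(n)$ at every complex $\xi$ with $\det Q(\xi)\ne0$, because $\Gamma$ is rational. Write $\Gamma(s,t)$ for the function $s\cdot\Gamma(\xi)t$.

We say that $s$ and $t$ are \emph{uncoupled}, and write $s\perp t$, if $\Gamma(s,t)$ does not depend on $\xi$. The symbol $U^\perp$ always refers to this relation. Thus $U^\perp$ is the annihilator of the span $\CA U$. A vector $s\neq0$ is \emph{null} if $s\perp s$. For $s\ne0$ write, in lowest terms,
\[
Q(\xi)^{-1}D(\xi)^Ts=b_s(\xi)/p_s(\xi).
\]
The left side is nonzero and of negative degree, so $p_s$ is a nonconstant divisor of $\det Q$.

\begin{lemma}\label{divide}
If $s,t\ne0$ and $s\perp t$, then the product $p_sp_t$ divides $\det Q$.
\end{lemma}

\begin{proof}
Let $\Gamma(s,t)=\kappa$. The polynomial matrix
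\[
H=\begin{pmatrix}Q& D^Tt\\ (D^Ts)^T&\kappa\end{pmatrix}
\]
is singular and has corank one. Its right and left kernels are spanned by $(-b_t,p_t)$ and $(-b_s,p_s)$, and in each of these vectors the entries have no common factor. By Gauss's lemma $\adj H=g\,(-b_t,p_t)\otimes(-b_s,p_s)$ with $g$ a polynomial. The last diagonal entry gives $\det Q=g\,p_sp_t$.
\end{proof}

Let $f$ be an irreducible factor of $\det Q$. The rational functions whose denominators are prime to $f$ form a discrete valuation ring, over which $Q$ is congruent to a diagonal matrix. Hence
\begin{equation}\label{smith}
Q^{-1}=\sum_i \gamma_i\,f^{-\nu_i}\,v_i\otimes v_i ,
\end{equation}
where the $\gamma_i$ are units, the $v_i$ form a basis over that ring, and the integers $\nu_i\ge0$ add up to the multiplicity of $f$ in $\det Q$.

\begin{lemma}\label{pole}
Let $\Pi$ be a multialgebra, and let $U$ be the sum of the ranges of its elements. Suppose that the restriction of the bilinear form $\Gamma$ to $U$ has a pole along $f=0$ whose leading coefficient has rank one. Then $\Pi$ contains a tensor $w\otimes w\neq0$.
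\end{lemma}

\begin{proof}
Let $k$ be the order of the pole, and let $\xi$ tend to a generic point of $f=0$. On $U$ the form $f(\xi)^k[\Gamma(\xi)-\Gamma(n)]$ tends to $\ell\otimes\ell$ for some nonzero functional $\ell$. For $K\in\Pi$, the product $KGK$ depends only on the restriction of $G$ to $U$. Hence $K\ell\otimes K\ell\in\Pi$, and $K\ell\ne0$ for some $K$.
\end{proof}

\begin{lemma}\label{split}
Suppose that $w\otimes w\in\Pi$, where $w\neq0$ is not null, and let $U=\{u: w\odot u\in\Pi\}$. Then $\Sym U\subset\Pi$. If $U\cap U^\perp=0$, then $\Pi=\Sym U\oplus\Pi'$, where $\Pi'=\Pi\cap\Sym U^\perp$ is a multialgebra.
\end{lemma}

\begin{proof}
Choose $G\in\CA$ with $w\cdot Gw\ne0$. For $u\in U$ the identity
\[
4(w\odot u)G(w\odot u)=(w\cdot Gw)\,u\otimes u+2(w\cdot Gu)\,w\odot u+(u\cdot Gu)\,w\otimes w
\]
shows that $u\otimes u\in\Pi$. Thus $U$ is the largest subspace that contains $w$ and satisfies $\Sym U\subset\Pi$. In particular any other non-null $w'\in U\setminus\{0\}$ gives the same space $U$. For all $K\in\Pi$ and $G\in\CA$ we have
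\begin{equation}\label{act}
2\,w'\odot KGw'=KG(w'\otimes w')+(w'\otimes w')GK\in\Pi ,
\end{equation}
so $KGw'\in U$. Such vectors $w'$ span $U$, and therefore $K(\CA U)\subset U$.

In other words, the bilinear form $K$ vanishes when one argument annihilates $U^\perp$ and the other annihilates $U$. If $U\cap U^\perp=0$, take a basis adapted to $U$, $U^\perp$ and a complement of their sum. The vanishing just stated then reads $K\in\Sym U\oplus\Sym U^\perp$.
\end{proof}

\begin{theorem}\label{squarefree}
Suppose that $\det Q$ has no repeated factor. Then every multialgebra has the form
\begin{equation}\label{blocks}
\Pi=\Sym U_1\oplus\dots\oplus\Sym U_r ,
\end{equation}
where the $U_i$ are linearly independent and pairwise uncoupled, and $r$ is at most the number of irreducible factors of $\det Q$. Every lamination exact relation through $L_0$ is an open subset of an exact relation. If $\det Q$ is irreducible, this is a uniform field relation.
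\end{theorem}

\begin{proof}
By Lemma \ref{divide} there are no null vectors. If $s\ne0$ is in the range of an element of $\Pi$, then $\Gamma(s,s)$ is nonconstant and of degree zero, so it has a pole. By \eqref{smith} the pole is simple and its coefficient has rank one. Lemmas \ref{pole} and \ref{split} and induction give \eqref{blocks}. Nonzero vectors $s_i\in U_i$ have pairwise coprime denominators $p_{s_i}$, which bounds $r$.

The $U_i$ are the maximal subspaces with $\Sym U_i\subset\Pi$. So if $\Pi$ comes from a real space, complex conjugation permutes them. The real elements of $\CK=\bigoplus U_i\otimes U_i$ then satisfy the hypothesis of Theorem \ref{suff}.
\end{proof}

\begin{remark}\rm
Positivity of $L_0$ was not used in deriving \eqref{blocks}. For time-harmonic elastic waves one has $D(k,\omega)b=(k\odot b,\omega b)$ and $L_0=\operatorname{diag}(C_0,-\rho)$, and $\det Q$ is the slowness polynomial. If it is irreducible, as it is for generic $C_0$ \cite{HILV}, the only complex multialgebras are again the spaces $\Sym U$.
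\end{remark}

\section{The central theorem}

We now specialize to three-dimensional elasticity. Then $\CT$ consists of symmetric $3\times3$ matrices with the product $s:t=\tr(st)$, and
\[
D(\xi)b=\xi\odot b,\qquad \Gamma(s,t)=s\xi\cdot Q(\xi)^{-1}t\xi .
\]
A real change of variables $x\mapsto Px$, $u\mapsto P^{-T}u$, with $P$ invertible, commutes with homogenization. The phrase ``in suitable coordinates'' refers to such a change.

Put $E_i=e_i\otimes e_i$ and $\TT\ve=\ve-(\tr\ve)I$. We call $s$ a \emph{plane stress} if $se_3=0$. A tensor $C$ is \emph{orthotropic} if
\[
(C\ve)_{ii}=\sum_jc_{ij}\ve_{jj},\qquad (C\ve)_{ij}=2\mu_{ij}\ve_{ij}\quad(i\ne j),
\]
with a symmetric matrix $c$ and shear moduli $\mu_{ij}=\mu_{ji}$.

\begin{theorem}\label{central}
Every lamination exact relation of three-dimensional elasticity is, in suitable coordinates, an open subset of the set of all $C\in\CP$ that satisfy one of the following conditions. Here $U$ is a real subspace of $\CT$, $C_0\in\CP$ is fixed, and $Q$ is the acoustic tensor of $C_0$.
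\begin{enumerate}
\item[\rm(I)] $C-C_0\in\Sym U$.
\item[\rm(II)] $C=\TT+B\otimes B$ for some $B\in U$.
\item[\rm(III)] $C$ is orthotropic, has prescribed shear moduli $\mu_{ij}$, and
\begin{equation}\label{R}
\rank(c+R)=1,\qquad R_{ii}=0,\quad R_{ij}=\mu_{ij}(1+a_i/a_j)\quad(i\ne j).
\end{equation}
Here $a_1,a_2,a_3$ are prescribed nonzero numbers, not all equal, which are either all real or all of modulus one.
\item[\rm(IV)] $C-C_0\in\Sym U\oplus\RR\,E_3\otimes E_3$, where $U$ consists of plane stresses and $Q_{13}\equiv Q_{23}\equiv0$.
\item[\rm(V)] $C-C_0\in\spn\{E_1\otimes E_1,E_2\otimes E_2,E_3\otimes E_3\}$, where $Q(\xi)$ is diagonal for all $\xi$.
\end{enumerate}
Conversely, each of these sets, if not empty, is an exact relation.
\end{theorem}

The three relations of \cite{GS} are (I) with $U$ the trace-free matrices, and (II) with $U=\RR I$ or $U=\CT$. In (IV) and (V) the equations for the components of the displacement decouple. We have not found (III) in the literature.

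To recover \eqref{TI}, take $a=(1,1,k)$ and a transversely isotropic $C$, so that $c_{12}=c_{11}-2c_{66}$. The first two rows of $c+R$ then agree, and \eqref{R} becomes
\[
c_{11}c_{33}-c_{13}^2=c_{44}(c_{13}+c_{44})(2+k+1/k).
\]
Every real value of $k+1/k$ is attained by a real or unimodular $k$. The value $k=1$ belongs to (II), with $U=\spn\{E_1+E_2,E_3\}$.

To prove the theorem we need the uncoupled pairs. Since $\det Q>0$ on $\RR^3\setminus\{0\}$, no factor of $\det Q$ has a real zero there. By the Borsuk--Ulam theorem every factor therefore has even degree. In particular a quadratic factor is irreducible, that is, nonsingular. We call $y\ne0$ a \emph{potential stress} if $p_y$ is quadratic. This means that
\begin{equation}\label{pot}
Q(\xi)A\xi=q(\xi)\,y\xi
\end{equation}
for a constant matrix $A$ and a quadratic factor $q$ of $\det Q$. Since $\det Q$ has degree six, Lemma \ref{divide} shows that \emph{of two nonzero uncoupled stresses at least one is a potential stress}. The next theorem is proved in Section \ref{sec:pot}.

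\begin{theorem}\label{potential}
For each quadratic factor $q$ of $\det Q$ the solutions $y$ of \eqref{pot} form a space of dimension at most one. For each potential stress $y$, suitably normalized and in suitable coordinates, one of the following holds.
\begin{enumerate}
\item[\rm(a)] $y$ is real, $C_0=\TT+y\otimes y$, and $y^\perp=\CC y$.
\item[\rm(b)] $Q_{13}\equiv Q_{23}\equiv0$, $y=E_3$, and $y^\perp$ is the space of plane stresses.
\item[\rm(c)] $Q_{13}\equiv Q_{23}\equiv0$, $y$ is a real plane stress, and $y^\perp=\CC E_3$.
\item[\rm(d)] $C_0$ satisfies {\rm(III)} with $c+R=(y_iz_j)$, where $y=\operatorname{diag}(y_i)$ and $z=\operatorname{diag}(z_i)$ are not parallel, and $y^\perp=\CC z$.
\end{enumerate}
\end{theorem}

In particular a null stress $w$ falls under (a), so that
\begin{equation}\label{nullperp}
w^\perp=\CC w\qquad\text{for every null }w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{central}]
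Take a member $C_0$ of the relation as reference tensor. By Lemma \ref{nec} we must find all real multialgebras $\Pi\ne0$ and identify the sets $\CM(\Pi)$.

\emph{Step 1: $\Pi$ contains a tensor of rank one.}
Let $U$ be as in Lemma \ref{pole}. If $\dim U=1$ there is nothing to prove, so let $\dim U\ge2$. By \eqref{nullperp} the restriction of $\Gamma$ to $U$ is not constant, so it has a pole along some irreducible factor $f$. By \eqref{smith} this restriction is $\sum_i\gamma_if^{-\nu_i}\ell_i\otimes\ell_i$, where $\ell_i(s)=v_i\cdot s\xi$. If $\ell_i$ vanishes to order $k_i$ along $f$, the $i$th term has a pole of order $\nu_i-2k_i$. If the largest of these orders occurs only once, Lemma \ref{pole} applies.

Otherwise two of the $\nu_i$ are positive and have the same parity. As $\nu_1+\nu_2+\nu_3\le3$, both equal $1$ and the third is at most $1$. Then $f$ is quadratic, $f^2$ divides $\det Q$, and $Q^{-1}$ has only a simple pole along $f$. There is at most one other factor $f'$, and it is simple. If $\Gamma$ had no pole along $f'$ on $U$, then by \eqref{smith} no $Q^{-1}s\xi$ with $s\in U$ would have one. Every $s\in U$ would then satisfy \eqref{pot} with $q=f$, contrary to Theorem \ref{potential}. So there is a pole along $f'$, and Lemma \ref{pole} applies to it.

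\emph{Step 2: the case where $w$ is null for every nonzero $w\otimes w\in\Pi$.}
Fix such a $w$. Let $K\in\Pi$, $G\in\CA$ and $x=KGw$. As in \eqref{act}, $w\odot x\in\Pi$. Writing $K\circ K'=KGK'+K'GK$, we also have
\[
2\,x\otimes x=K\circ(K\circ(w\otimes w))-(KGK)\circ(w\otimes w)\in\Pi .
\]
Hence all nonzero vectors of $\spn\{w,x\}$ are null. So $x\perp w$, and $x\in\CC w$ by \eqref{nullperp}. Thus $K$ maps $\CA w$, which is the annihilator of $w$, into $\CC w$. This means that $K=w\odot u$ for some $u$. Therefore
\begin{equation}\label{hilltype}
\Pi=w\odot U,\qquad w\in U,
\end{equation}
where $w$ and $U$ are real and, in suitable coordinates, $C_0=\TT+w\otimes w$.

\emph{Step 3: the remaining case.}
Now Lemma \ref{split} gives a subspace $U_1$ that contains a nonzero non-null vector. By \eqref{nullperp}, $U_1\cap U_1^\perp=0$ and $U_1^\perp$ contains no null vector. So $\Pi=\Sym U_1\oplus\Pi'$, and Step 1 and Lemma \ref{split} can be applied to $\Pi'$. By induction $\Pi$ has the form \eqref{blocks}, and no block lies on a null line. Conjugation permutes the blocks.

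Suppose $r\ge2$. Of any two blocks, one has only potential stresses as nonzero elements. Since potential stresses lie on finitely many lines, that block is a line. Say $U_1=\CC y$. Case (a) is excluded. In case (d) we get $r=2$ and $U_2=\CC z$. In case (c) we get $r=2$ and $U_2=\CC E_3$. In case (b) the other blocks consist of plane stresses.

So $r\ge3$ is possible only in case (b). Then one of $U_2$, $U_3$, say $U_2$, is spanned by a potential stress $y'$ with $\dim y'^\perp\ge2$, which again falls under (b). In invariant terms, $y'=m\otimes m$, $Q(\xi)b=q'(\xi)m$ and $y'^\perp=\{s:sb=0\}$ for some real vectors $m$ and $b$ with $m\cdot b\ne0$. From $y'\perp E_3$ we get $m_3=b_3=0$. A change of the first two coordinates gives $m=b=e_2$. Then $Q$ is diagonal, and the remaining blocks lie in $\{s:se_2=se_3=0\}=\CC E_1$.

We have shown that $\Pi$ is either \eqref{hilltype}, or the complexified space on the right side of (I), (IV) or (V), or
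\begin{equation}\label{pairtype}
\Pi=\spn\{y\otimes y,\ z\otimes z\}
\end{equation}
with $y,z$ as in (d).

\emph{Step 4: the sets $\CM(\Pi)$ and the converse.}
Take any member $C_0$ of one of the five sets as reference tensor. We show that the set equals $\CM(\Pi)$ for the corresponding $\Pi$, and that Theorem \ref{suff} applies.

In (I), (IV) and (V), $\Gamma$ vanishes between different blocks. So $W_n$ and its inverse preserve the block structure, and we take $\CK=\bigoplus U_i\otimes U_i$.

For the other two we use a $2\times2$ identity. If $C-C_0=\sum_{i,j=1}^2d_{ij}s_i\otimes s_j$ with independent $s_1,s_2$, and $\gamma=(s_i:\Gamma(n)s_j)$, then $W_n(C)$ has the coefficient matrix
\begin{equation}\label{twobytwo}
(I+d\gamma)^{-1}d=\frac{d+(\det d)\adj\gamma}{\det(I+d\gamma)} .
\end{equation}

In (II), let $C_0=\TT+w\otimes w$. Then $Q(\xi)\xi=(\xi\cdot w\xi)\,w\xi$, so $\Gamma(w,w)=1$. Take $s_1=w$ and $s_2\in U$. The $(2,2)$ entry of \eqref{twobytwo} vanishes exactly when $d_{22}+\det d=0$, that is, when $C-\TT$ has rank at most one. In that case $C-\TT=B\otimes B$ with a positive sign, because the quadratic form of $\TT$ vanishes on the strains $\xi\otimes\xi$. So (II) is $\CM(w\odot U)$. Since $w$ is null, $\CK=w\otimes U+U\otimes w$ satisfies $\CK\CA\CK\subset\CK$.

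In (III), write $c+R=(y_iz_j)$ for $C_0$. Since $Q_{ii}=c_{ii}\xi_i^2+\sum_{j\ne i}\mu_{ij}\xi_j^2$ and $Q_{ij}=(c_{ij}+\mu_{ij})\xi_i\xi_j$, equation \eqref{pot} holds with $A=\operatorname{diag}(a_j)$ and $q=\sum a_jz_j\xi_j^2$. Hence $\Gamma(y,z)=1$. The equality $a_i=-a_j$ would give $c_{ii}c_{jj}=c_{ij}^2$, which is impossible. So $R$ is not symmetric, and $y\wedge z\neq0$ is determined by $R-R^T$. It follows that any two members of (III) differ by an element of $\Sym\spn\{y,z\}$. Take $s_1=y$ and $s_2=z$. The off-diagonal entry of \eqref{twobytwo} vanishes exactly when
\[
0=\det d-d_{12}=\det\begin{pmatrix}d_{11}&1+d_{12}\\ d_{12}&d_{22}\end{pmatrix},
\]
which is the condition $\rank(c+R)=1$ for $C$. So (III) is $\CM(\Pi)$ with $\Pi$ as in \eqref{pairtype}. As $c+R$ is real or Hermitian, conjugation preserves or exchanges the lines $\CC y$ and $\CC z$. We take for $\CK$ the real elements of $\Pi$.
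\end{proof}

\section{The classification of potential stresses}\label{sec:pot}

Here we prove Theorem \ref{potential}. We write $C=C_0$ and identify quadratic forms with symmetric matrices. For a matrix $A$ define $\Ah X=\sym(AX)$ on $\CT$. Its transpose is $\Ah^*s=\sym(A^Ts)$. For a symmetric matrix $N$ define the symmetric operator $\TT_N$ on $\CT$ by
\[
(\eta\odot b):\TT_N(\xi\otimes\xi)=-(\xi\times\eta)\cdot N(\xi\times b).
\]
If $N$ is diagonal and $\{i,j,k\}=\{1,2,3\}$, then
\begin{equation}\label{TNdiag}
(\TT_NX)_{ij}=N_kX_{ij},\qquad(\TT_NX)_{ii}=-N_jX_{kk}-N_kX_{jj}.
\end{equation}
In particular $\TT_I=\TT$. The family $\TT_N$ is preserved by real or complex changes of coordinates, under which $N$ changes by a congruence.

\paragraph{Step 1: the basic identity.}
Consider symmetric matrices $\sigma(\xi)$ with quadratic entries. The map $\sigma\mapsto\sigma(\xi)\xi$ takes this $36$-dimensional space onto the $30$-dimensional space of cubic vector fields. Indeed, a term $\xi^\alpha e_i$ is obtained from a diagonal entry if $\alpha_i\ge1$. Otherwise some $\alpha_j\ge2$, and it is obtained from the $(i,j)$ entry up to a term of the first kind. So the kernel has dimension six and consists of the $\TT_N(\xi\otimes\xi)$.

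Equation \eqref{pot} says that $C(\xi\odot A\xi)-q(\xi)y$ lies in this kernel. Hence
\begin{equation}\label{basic}
C\Ah=y\otimes q+\TT_N ,
\end{equation}
where, for fixed $q$, both $A$ and $N$ depend linearly on $y$. Also $\Gamma(y,s)=\xi\cdot sA\xi/q(\xi)$, so
\begin{equation}\label{yperp}
y^\perp=\{s:\Ah^*s\in\CC q\}.
\end{equation}

If $q$ is a multiple of a real form, we take it positive definite and speak of the \emph{real case}. The solutions $y$ are then spanned by real ones, and we take $y$, hence $A$ and $N$, real. Otherwise we speak of the \emph{complex case}.

\paragraph{Step 2: the real case with $N$ singular.}
Let $N\nu=0$ with $\nu\ne0$ real. Put $\xi=\xi'+i\xi''$, where $\xi',\xi''$ is a $q$-orthonormal basis of the plane normal to $\nu$. Then $q(\xi)=0$ and $\xi\times\bar\xi$ is parallel to $\nu$. For $\ve=\xi\odot A\xi$, \eqref{basic} gives
\[
\bar\ve:C\ve=-(\xi\times\bar\xi)\cdot N(\xi\times A\bar\xi)=0 .
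\]
So $A$ vanishes on that plane, and $A=b\otimes m$ has rank one. By \eqref{pot}, $q$ divides $Q(\xi)b$, and the symmetry of $y$ then gives, after scaling, $Q(\xi)b=q(\xi)m$ and $y=m\otimes m$. Positivity gives $b\cdot m\neq0$, so in suitable coordinates $b=m=e_3$. By \eqref{yperp} and the irreducibility of $q$, $y^\perp=\{s:se_3=0\}$. This is case (b).

We claim that in this situation $E_3$ spans the solutions belonging to $q$. Let Greek indices take the values $1,2$. The identities $Q_{\alpha3}\equiv0$ mean that
\[
C_{\alpha\beta\gamma3}=C_{\alpha333}=0,\qquad C_{\alpha\beta33}=-S_{\alpha\beta},\quad\text{where }S_{\alpha\beta}=C_{\alpha3\beta3}.
\]
Put $c=C_{3333}$ and $\xi=(\eta,\xi_3)$. Then $q=Q_{33}=\eta\cdot S\eta+c\xi_3^2$, and the planar block of $Q$ has the form $Q'(\eta)+\xi_3^2S$. Positivity of $C$ on the strains $\eta\otimes\eta+tE_3$ gives
\begin{equation}\label{strict}
c\,\eta\cdot Q'(\eta)\eta>(\eta\cdot S\eta)^2\qquad(\eta\ne0).
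\end{equation}

Let $(\tilde y,\tilde A)$ be another real solution of \eqref{pot} with the same $q$. Let $Y$ and $F$ be the planar blocks of $\tilde y$ and $\tilde A$, and let $v$ and $u$ be the planar parts of $\tilde ye_3$ and $\tilde Ae_3$. Comparing powers of $\xi_3$ in the first two rows of \eqref{pot} gives $Su=cv$, $SF=cY$, and
\[
[cQ'(\eta)-(\eta\cdot S\eta)S]\,u=0,\qquad[cQ'(\eta)-(\eta\cdot S\eta)S]\,F\eta=0 .
\]
Taking $\eta=u$ and using \eqref{strict} gives $u=v=0$. The matrix $F=cS^{-1}Y$ is diagonalizable over $\RR$. Taking for $\eta$ an eigenvector shows that its eigenvalues vanish. So $Y=0$, and $\tilde y$ is a multiple of $E_3$.

The cubic form $y\mapsto\det N$ has a nontrivial zero on every real space of dimension at least two. The claim therefore proves the dimension bound of Theorem \ref{potential} in the real case.

\paragraph{Step 3: in the complex case $N$ and $\Ah$ are invertible.}
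The function $\Gamma(y,\bar y)$ can be written with denominator $q$ and also with denominator $\bar q$. These are coprime, so it is a constant $\kappa$, and $\kappa>0$. Thus
\begin{equation}\label{kappa}
\Ah^*\bar y=\kappa q .
\end{equation}
If $\Ah X=0$, then $q:X=0$ by \eqref{kappa}, and so $\TT_NX=0$ by \eqref{basic}.

Conversely, let $\TT_NX=0$, and suppose that $q:X=1$. Then $\ve=\Ah X$ satisfies $C\ve=y$ and $\bar\ve:C\ve=\kappa$. For real $\xi$, the number $\Gamma(y,\bar y)=\kappa$ is the energy of the projection of $\ve$ onto $\xi\odot\CC^3$, orthogonal in the energy norm. Hence $\ve\in\xi\odot\CC^3$ for every real $\xi\ne0$. This forces $\ve=0$, which is false. So $q:X=0$, and $\Ah X=0$. We have shown that $\ker\Ah=\ker\TT_N$.

Suppose $N$ is singular, and diagonalize it over $\CC$. If it has rank two, \eqref{TNdiag} shows that $\ker\TT_N$ contains $\xi\otimes\xi$ for two independent vectors $\xi$, and $A$ annihilates both. If it has rank at most one, $\ker\TT_N$ contains $\xi\odot\CC^3$ for some $\xi\neq0$, which forces $A=0$. In either case $\rank A\le1$, and then $\rank q\le2$ by \eqref{kappa}. This is a contradiction.

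By \eqref{yperp} and \eqref{kappa}, $y^\perp=\CC\bar y$. If $\tilde y$ is another solution belonging to $q$, its conjugate is uncoupled from $y$, again because $q$ and $\bar q$ are coprime. So $\tilde y\in\CC y$, which proves the dimension bound in the complex case.

\paragraph{Step 4: consequences of the symmetry of $C$.}
From now on $N$ is invertible. Put $r=\Ah^*y$. Since $\Ah^*C\Ah$ is symmetric, \eqref{basic} gives
\begin{equation}\label{comm}
\Ah^*\TT_N-\TT_N\Ah=q\otimes r-r\otimes q .
\end{equation}
Pass temporarily to complex coordinates in which $N=I$. For trace-free $X$ and $X'$, the bilinear form of the left side is $X':[X,A_0]$, where $A_0$ is the antisymmetric part of $A$. A nonzero element of $\mathfrak{so}(3,\CC)$ acts with rank four in the five-dimensional irreducible representation. The right side has rank at most two. So $A_0=0$, and the left side equals $I\otimes A-A\otimes I$.

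In the original coordinates this says that, for a multiple $g$ of $N^{-1}$,
\begin{equation}\label{wedge}
gA\ \text{is symmetric},\qquad g\wedge gA=q\wedge r .
\end{equation}

Suppose that $A$ is a multiple of $I$. Then $y$ is parallel to $r$, and hence to $q$. In the complex case \eqref{kappa} would make $\bar y$ parallel to $q$ as well, which is impossible. So we are in the real case. After normalization $C=\TT_{N'}+y\otimes y$ with $N'$ real, the sign being fixed by the strains $\xi\otimes\xi$. Thus $\TT_{N'}$ has at least five positive eigenvalues. When $N'$ is diagonal, the block of \eqref{TNdiag} acting on diagonal matrices is trace-free and has at most two. Hence $N'$ is positive definite, and $N'=I$ in suitable coordinates. By \eqref{yperp}, $y^\perp=\CC y$. This is case (a).

\paragraph{Step 5: real diagonalization.}
Now let $A$ not be a multiple of $I$. By \eqref{wedge}, $\spn\{q,r\}=\spn\{g,gA\}$. The space $V=g\,\CC[A]$ consists of symmetric matrices and contains $q$.

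We claim that $V$ is invariant under conjugation. This is clear in the real case. In the complex case $A$ is invertible, and applying $(\Ah^*)^{-1}$ gives
\[
\spn\{y,\bar y\}=\spn\{g,gA^{-1}\}.
\]
Choose a real invertible $g_1$ in this plane. The unital algebra generated by $g_1^{-1}\spn\{y,\bar y\}$ is $\CC[A]$, and $V=g_1\CC[A]$. This proves the claim.

Two real quadratic forms in three variables without a common nontrivial zero have a positive definite linear combination \cite{Calabi}. Applied to the real and imaginary parts of $q$, this gives a real positive definite $q_0\in V$. Then $\CC[A]=q_0^{-1}V$ is spanned by commuting real matrices that are self-adjoint with respect to $q_0$. So in suitable real coordinates $A$, $g$, $N$ and $q$ are all diagonal. Write $A=\operatorname{diag}(a_i)$ and $q=\operatorname{diag}(q_i)$, where $q_i\ne0$.

Apply \eqref{basic} to $e_i\odot e_j$ with $i\ne j$. Since $N_k\ne0$, we find that $a_i+a_j\ne0$ and that $C$ is orthotropic, with $N_k=\mu_{ij}(a_i+a_j)$. Applying \eqref{basic} to $E_j$ then shows that $y$ is diagonal and that
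\begin{equation}\label{entries}
a_jc_{jj}=y_jq_j,\qquad a_jc_{ij}+\mu_{ij}(a_i+a_j)=y_iq_j\quad(i\ne j).
\end{equation}
Note also that $(\Ah^*s)_{ij}=\frac12(a_i+a_j)s_{ij}$.

At most one $a_j$ vanishes. If $a_3=0$, we are in the real case, and \eqref{entries} gives $y_3=0$ and $c_{\alpha3}+\mu_{\alpha3}=0$ for $\alpha=1,2$. So $Q_{\alpha3}\equiv0$, and \eqref{yperp} gives $y^\perp=\CC E_3$. This is case (c).

If no $a_j$ vanishes, put $z_j=q_j/a_j$. Then \eqref{entries} says that $c+R=(y_iz_j)$, and \eqref{yperp} gives $y^\perp=\CC z$. The stresses $y$ and $z$ are not parallel, because $\Ah^*$ maps them to $r$ and $q$. In the real case the $a_j$ are real. In the complex case $z=\bar y/\kappa$, so $R$ is Hermitian. Then the $a_j$ have the same modulus, which we may take to be one. This is case (d), and the proof of Theorem \ref{potential} is complete. \qed

\section{Exact identities satisfied by the Green's function}

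Step 4 of the proof of Theorem \ref{central} provides, for each relation, a space $\CK$ as required in \cite{MO}. For the two nonlinear families the resulting identities have a simple form. We prove them directly, for measurable coefficients.

Let $\CM$ be (II) or (III). In the first case put $A=N=I$. In the second put $A=\operatorname{diag}(a_i)$ and $N_k=\mu_{ij}(a_i+a_j)$. Then $\Ah$ is invertible, and every $C\in\CM$ satisfies \eqref{basic} with these fixed $A$ and $N$. With the normalization $q_{11}=1$, the matrices $y$ and $q$ depend continuously on $C$.

Let $C(x)$, $x\in\RR^3$, be measurable with values in a compact subset of $\CM$. For $h\in L^2$, let $\ve_h$ be the square integrable strain field with $\nabla\cdot(C\ve_h-h)=0$.

\begin{theorem}\label{green}
{\rm(i)} If $h(x)=p(x)y(x)$ with a scalar $p\in L^2$, then the displacement has the form $u=A\nabla\phi$.

{\rm(ii)} If $\nabla\cdot\nabla\cdot(\Ah^*h)=0$, then $y(x):\ve_h(x)=0$ and $\Ah^*C(x)\ve_h(x)=\TT_N\ve_h(x)$ almost everywhere.
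\end{theorem}

\begin{proof}
Let $\nabla\nabla\phi\in L^2$. The strain of $A\nabla\phi$ is $\ve=\Ah\nabla\nabla\phi$, and $\TT_N\nabla\nabla\phi$ is divergence-free. By \eqref{basic},
\[
\int\bar\ve:C\ve=\int(\bar\ve:y)(q:\nabla\nabla\phi),
\]
so $\|\nabla\nabla\phi\|_2\le\text{const}\,\|q:\nabla\nabla\phi\|_2$. This estimate is uniform along the path $W_n^{-1}(tW_n(C(x)))$, $0\le t\le1$, which stays in a compact subset of $\CM$. At $t=0$ the coefficients are constant, and $\phi\mapsto q:\nabla\nabla\phi$ is onto $L^2$ by the Fourier transform. By the method of continuity it is onto at $t=1$. Choose $\phi$ with $q:\nabla\nabla\phi=p$. Then $C\ve-py=\TT_N\nabla\nabla\phi$, which proves (i).

For (ii), reciprocity and (i) give, for every $p\in L^2$,
\[
\int p\,y:\ve_h=\int h:\ve_{py}=\int\Ah^*h:\nabla\nabla\phi=0 .
\]
So $y:\ve_h=0$. The second assertion follows from the transpose of \eqref{basic}.
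\end{proof}

Suppose that a source as in (ii) vanishes in a smooth bounded body $\Omega$, and let $\sigma=C\ve_h$. Integrating $(\Ah^*\sigma-\TT_N\ve_h):\nabla\nabla\psi=0$ over $\Omega$ gives the boundary field equality
\[
\int_{\partial\Omega}\big[\sigma n\cdot A\nabla\psi-u\cdot(\TT_N\nabla\nabla\psi)n\big]\,dS=0\qquad\text{for all smooth }\psi,
\]
where $n$ is the outward normal. The microstructure does not appear in it.

\section{The dimension of the G-closure}

Consider phases $C_1,\dots,C_k\in\CP$. We speak of \emph{Hill's case} if, in suitable coordinates, $C_i=\TT+t_iB\otimes B$ for all $i$. Then $t_i>0$, $B$ is definite, and the effective tensor is $\TT+\langle1/t\rangle^{-1}B\otimes B$ for every microstructure \cite{Hill,GS}. To see this, given an average strain $X$, choose a constant $\kappa$ and a periodic $\phi$ with $B:(X+\nabla\nabla\phi)=\kappa/t(x)$. The stress $\TT(X+\nabla\nabla\phi)+\kappa B$ is then divergence-free.

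\begin{theorem}\label{gclosure}
Outside Hill's case there is an exact relation $\CM$ from the list of Theorem \ref{central} that contains all the phases and has the following property. For every choice of positive volume fractions, the effective tensors of hierarchical laminates with these fractions include a nonempty open subset of $\CM$. Moreover, if $k\ge2$, there are two laminates with the same effective tensor and different volume fractions.
\end{theorem}

The role in the proof of the space $\Pi^2$, which governs relations involving volume fractions, is taken from \cite{GMS}.

\begin{proof}
Describe a composite by the pair $(C_*,\theta)$, where $\theta$ is its vector of volume fractions. Let $\CL_1$ consist of the simple laminates of all the phases with positive fractions. Let $\CL_{j+1}\supset\CL_j$ consist of the simple laminates of two members of $\CL_j$.

Each $\CL_j$ is the image of an open semialgebraic set of parameters under a regular rational map. So it is semialgebraic, and its Zariski closure is irreducible. By dimension, $\CL_j$ and $\CL_{j+1}$ have the same closure $Z$ for some $j$. The lamination formula is rational and is regular at positive definite tensors. By density, the positive definite part of $Z$ is closed under lamination. Since $\dim\CL_j=\dim Z$, the set $\CL_j$ contains a neighborhood in $Z$ of some nonsingular point $(C_0,\theta_0)$ \cite{BCR}.

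Take $C_0$ as reference tensor, and repeat the proof of Lemma \ref{nec} near this point in the coordinates $(W_n(C),\theta-\theta_0)$. In these coordinates $Z$ is locally a linear space $\widetilde\Pi$, and $(KGK,0)\in\widetilde\Pi$ whenever $(K,\tau)\in\widetilde\Pi$ and $G\in\CA$. The projection $\Pi$ of $\widetilde\Pi$ to the first factor is thus a multialgebra. The rational condition $W_n(C)\in\Pi$ holds on a Zariski dense subset of $Z$, hence at all its positive definite points. So the phases lie in $\CM=\CM(\Pi)$, which is on the list.

Let $\Pi^2$ be the span of the products $KGK$. If $w$ is not null, then $(w\otimes w)G(w\otimes w)$ is a nonzero multiple of $w\otimes w$ for some $G$. So $\Pi^2=\Pi$ for the multialgebras of Step 3 in the proof of Theorem \ref{central}.

For \eqref{hilltype} with $\dim U\ge2$, take $u\in U\setminus\CC w$. By \eqref{nullperp} there is a $G$ with $w\cdot Gu\ne0$. The symmetrized product of $w\otimes w$ and $w\odot u$ then gives $w\otimes w\in\Pi^2$. The identity in the proof of Lemma \ref{split} gives $w\odot u\in\Pi^2$. The only remaining possibility is \eqref{hilltype} with $\dim U=1$, which is Hill's case.

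Thus $\widetilde\Pi\supset\Pi\times\{0\}$, and the laminates with fractions $\theta_0$ fill an open subset $O$ of $\CM$. Given positive fractions $\theta$, write $\theta=t\theta_0+(1-t)\theta'$ with $t>0$ small. Laminate the members of $O$, in proportion $t$, with one fixed simple laminate having fractions $\theta'$. In the coordinates $W_n$ this is a homothety of $\Pi$, so the image of $O$ is open in $\CM$.

Finally, $\theta$ is not constant on $Z$ if $k\ge2$. So $\widetilde\Pi$ contains a vector $(0,\tau)$ with $\tau\ne0$, which proves the last assertion.
\end{proof}

\begin{corollary}
The G-closure of two phases, at any positive volume fractions, has nonempty interior in the $21$-dimensional space of elasticity tensors if and only if $C_1-C_2$ is invertible.
\end{corollary}

\begin{proof}
If $C_1-C_2$ is singular, the phases obey a proper uniform field relation. In (II), (III), (IV) and (V) the difference of two members has rank at most $2$, $2$, $4$ and $3$, respectively. So if $C_1-C_2$ is invertible, the relation in Theorem \ref{gclosure} is (I) with $U=\CT$.
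\end{proof}

\section{Conclusions}

Dropping rotational invariance adds only a short list of exact relations to three-dimensional elasticity. Apart from uniform field relations, all of them come from a scalar displacement potential. Every identity that holds on a manifold stable under lamination holds for all microstructures, and to each such manifold the theory of \cite{MO} applies. Hill's case is the only one in which the effective tensor of a two-phase composite determines the volume fraction.

We have not classified the links between two different elastic problems, or the relations between complex moduli. For other systems Theorem \ref{squarefree} confines the remaining work to media whose acoustic determinant is reducible.

\end{document}
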